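\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{reminder}[1]
  {\par\medskip\noindent\textbf{Reminder of #1.}\ \itshape}{\par\medskip}

\newcommand{\tO}{\tilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ber}{\mathrm{Ber}}

\title{A Short Proof of Fine-Grained Average-Case Hardness\\
for Good Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalirrooyfard, Lincoln and Vassilevska Williams [FOCS 2020] showed that a
problem described by a ``good low-degree polynomial'' is as hard on
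independent random bits of any constant bias as it is in the worst case.
Their proof combines Chinese remaindering, self-correction of polynomials
over finite fields, a Fourier-analytic equidistribution theorem and rejection
sampling. A later simplification treats unbiased bits and polynomials over
the integers.

We prove the full theorem in about a page, with none of these tools. We write
each input bit as the difference of two random integers, and hide this pair
at a random position among pairs that cancel. The cancelling pairs give every
binary digit exactly the required bias. It only remains to multiply out the
polynomial. The reduction makes fewer calls and tolerates more errors than
the original one.
\end{abstract}

\section{Introduction}

Average-case fine-grained complexity asks whether a problem that needs some
polynomial amount of time in the worst case needs about as much on random
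inputs. Ball, Rosen, Sabin and Vasudevan~\cite{BRSV17} obtained results of
this kind for evaluating polynomials over finite fields. Boix-Adser\`a,
Brennan and Bresler~\cite{BBB19} did so for counting cliques in
Erd\H{o}s-R\'enyi graphs, where the input consists of independent and
possibly biased bits.

Dalirrooyfard, Lincoln and Vassilevska Williams~\cite{DLV20} turned the
method of~\cite{BBB19} into a general theorem, from which they derive all of
their worst-case to average-case reductions. Their proof moves from bits to
random elements of many finite fields, and then works to get back to biased
bits. We show that one can go from worst-case bits to biased random bits in a
single step.

\subsection{Our Results}

A polynomial is \emph{strongly $d$-partite} if its variables fall into $d$
blocks and each monomial is a product of one variable from every block. A
\emph{good low-degree polynomial} for a problem is a polynomial of this kind
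that computes the answer over a prime field and has $d=o(\lg n/\lg\lg n)$.
Section~\ref{sec:prelims} has the formal definitions. We give a new proof of
the following theorem.

\begin{theorem}[{\cite[Theorem 1.20]{DLV20}}]\label{thm:main}
Fix $\mu\in(0,1)$, and let $P$ have a good low-degree polynomial of degree
$d$. Suppose that an algorithm running in time $T(n)$ solves $P$ on
$\Ber[\mu]^n$ with error probability $1/\omega\big((\lg n\lg\lg n)^d\big)$.
Then a randomized algorithm running in time $\tO(n+T(n))$ solves $P$ on every
input in $\{0,1\}^n$ with probability $1-O(2^{-\lg^2 n})$.
\end{theorem}

It follows by majority vote from an explicit reduction, which has no
restriction on the degree, the prime or the size of the output. The reduction
also removes the factor $(\lg\lg n)^d$ from the error requirement and from
the number of calls.

\begin{theorem}\label{thm:reduction}
Fix $\mu\in(0,1)$. There is $t=O(\lg n)$, depending only on $\mu$ and $n$,
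with the following property. Let $f$ be a strongly $d$-partite polynomial in
$n$ variables over $\Z$ or $\F_p$, and let $A$ compute $f$ on $\Ber[\mu]^n$
with error probability at most $1/(8t^d)$. Then for every $x\in\{0,1\}^n$ we
can compute $f(x)$ with probability at least $3/4$, using $t^d$ calls to $A$,
$O(dt^d)$ ring operations and $O(nt^d)$ further time.
\end{theorem}

\paragraph{Applications.}
The central problems of~\cite{DLV20} are the factored problems
\#F$k$-$\varphi$ and \#F$\varphi k$C, which include factored $k$-OV, $k$-SUM,
$k$-XOR and zero-$k$-clique. We recover their average-case hardness
\cite[Theorems 1.3 and 1.5]{DLV20}.

\begin{corollary}\label{cor:factored}
Fix $\mu\in(0,1)$ and $k\ge 2$. Let $P$ be \#F$k$-$\varphi$ with $\ell=k$, or
\#F$\varphi k$C with $\ell=\binom k2$, and let $N$ be its input length. If
$P$ can be solved on $\Ber[\mu]^N$ in time $T(n)$ with error probability at
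most $(\lg n\lg\lg n)^{-\ell g}$, then it can be solved on every input in
time $\tO(N+T(n))$ with probability $1-O(2^{-\lg^2 n})$.
\end{corollary}

To handle subgraph counting, \cite[Section 5]{DLV20} adds a recursive
argument called inclusion-edgesclusion, which was later simplified and
extended to hypergraphs by Fu, Lincoln and Reyes~\cite{FLR25}. In our
reduction the unwanted subgraphs cancel on their own. We record this for a
fixed pattern.

\begin{corollary}\label{cor:subgraph}
Fix $\mu\in(0,1)$ and a graph $H$ with $k$ nodes and $e\ge1$ edges. There is
$\gamma>0$ such that the following holds. Suppose that copies of $H$ in
$G(n,\mu)$ can be counted in nondecreasing time $T(n)$ with error probability
at most $\gamma/\lg^e n$. Then in every $k$-partite graph with $n$ nodes per
part, the copies of $H$ with one node in each part can be counted in time
$\tO(n^2+T(kn))$ with probability $1-O(2^{-\lg^2 n})$.
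\end{corollary}

\subsection{The Idea and Prior Work}

Let $x$ be a bit and let $u$ be a random integer with about $\lg n$ binary
digits. Apart from a rare overflow, the identity $x=(u+x)-u$ writes $x$ as a
signed sum of fair bits, weighted by powers of two. To get bits of bias $1/4$
instead, toss a coin and use one of the two expressions
\[
  x=\big[(u+x)-u\big]+\big[0-0\big],
  \qquad\qquad
  x=\big[0-0\big]+\big[(u+x)-u\big].
\]
Any given digit of any of the four numbers is now a fair bit half of the time
and zero otherwise. With more brackets, and a suitable random $w-w$ in place
of $0-0$, we can get any bias. The digits are strongly correlated, but this
does no harm, since each call to the average-case algorithm will see just one
digit from each input bit.

\paragraph{The original proof.}
The proof in \cite[Appendix B]{DLV20} follows~\cite{BBB19} and has five
ingredients.
\begin{enumerate}
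\item The Chinese remainder theorem and the prime number theorem pass to many
fields of size $\Theta(\lg n)$.
\item A self-corrector for polynomials, quoted from~\cite{BRSV17}, reduces to
uniform inputs over each field.
\item A theorem quoted from~\cite{BBB19}, and proved there by Fourier
analysis, shows that a number with biased binary digits is almost uniform
modulo a prime.
\item Rejection sampling lifts field elements to such numbers, up to an error
in total variation distance.
\item The polynomial is multiplied out over the binary digits.
\end{enumerate}
We keep the fifth ingredient, and Lemma~\ref{lem:bit} replaces the other
four. For unbiased bits, \cite{BBB19} traces the use of binary expansions to
Goldreich and Rothblum~\cite{GR20}.

\paragraph{Simpler proofs for unbiased bits.}
Goldreich~\cite{Gol20} gave a short reduction for counting cliques modulo $2$
when $\mu=1/2$. The work closest to ours is by Dalirrooyfard, Lincoln, Saha
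and Vassilevska Williams \cite[Theorem 1.6]{DLSV25}, who simplify the
framework when $\mu=1/2$ and the polynomial equals the answer over $\Z$. They
add and subtract random masks, whose length depends on the size of the
output, and expand each of the resulting $2^d$ instances in binary. Their
theorem does not cover biased bits or polynomials that give the answer only
in $\F_p$, and Theorem~\ref{thm:main} requires both.

The identity $x=(u+x)-u$ is the one behind the self-corrector of Blum, Luby
and Rubinfeld~\cite{BLR93}. Amireddy, Behera, Paraashar, Srinivasan and
Sudan~\cite{ABPSS24} used the binary digits of two consecutive integers to
correct linear functions on $\{0,1\}^n$ under the uniform distribution. With
substantially more work, they later handled all polynomials of constant
degree and a constant error rate, again for the uniform
distribution~\cite{ABPSS25}.

For $\mu=1/2$ our argument is a streamlined combination of these ideas. What
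we add is the padding by cancelling pairs. It produces every bias exactly and
leaves the integer identity intact, so that one argument serves all $\mu$ and
all $p$. We know of no earlier proof for general $\mu$ that avoids the
equidistribution theorem of~\cite{BBB19}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:proof}
contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:reduction}.
The corollaries are proved in Section~\ref{sec:applications}, and
Section~\ref{sec:future} lists two questions.

\section{Preliminaries}\label{sec:prelims}

We write $[t]=\{1,\ldots,t\}$ and $\lg=\log_2$. A $\Ber[\mu]$ bit equals $1$
with probability $\mu$, and $\Ber[\mu]^n$ is the distribution of $n$
independent such bits. Error probabilities of average-case algorithms are
over both the input and the algorithm's coins. As in the proof
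in~\cite{DLV20}, $\tO$ hides factors of $n^{o(1)}$. Our hidden factors are
polylogarithmic when $d$ is constant. As in~\cite{BBB19}, tossing a coin of
fixed bias takes constant time, although Section~\ref{sec:remarks} shows that
this convention is not essential.

\subsection{Good Low-Degree Polynomials}

\begin{definition}
A polynomial $f(x_1,\ldots,x_n)$ is \emph{strongly $d$-partite} if $[n]$ has
a partition into blocks $S_1,\ldots,S_d$ such that $f$ is a linear
combination of monomials $x_{i_1}\cdots x_{i_d}$ with
$i_1\in S_1,\ldots,i_d\in S_d$.
\end{definition}

\begin{definition}[\cite{DLV20}]
Let $P$ map $\{0,1\}^n$ to $\{0,\ldots,p-1\}$, which we identify with $\F_p$,
for a prime $p\le n^{O(1)}$. A \emph{good low-degree polynomial} for $P$ is a
strongly $d$-partite polynomial over $\F_p$, with $d=o(\lg n/\lg\lg n)$, that
agrees with $P$ on $\{0,1\}^n$.
\end{definition}

The prime and the blocks are part of the description of the problem. The
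reduction never looks at the coefficients of the polynomial.

\subsection{Factored Problems}

These definitions, also from~\cite{DLV20}, are needed only for
Corollary~\ref{cor:factored}. Let $g=o(\lg n/\lg\lg n)$ and $b=o(\lg n)$. A
\emph{factored vector} $v$ is a list of $g$ sets
$v[1],\ldots,v[g]\subseteq\{0,1\}^b$. Given a predicate $\varphi$ on
$\ell$-tuples of $b$-bit strings, the \emph{value} of a tuple
$(v_1,\ldots,v_\ell)$ of factored vectors is
\[
 \prod_{i=1}^{g}\big|\{\sigma\in v_1[i]\times\cdots\times v_\ell[i]
   :\varphi(\sigma)=1\}\big|.
\]

\begin{definition}
In \#F$k$-$\varphi$ we are given $\ell=k$ lists of $n$ factored vectors, and
we sum the values of all tuples with one vector from each list. In
\#F$\varphi k$C the vectors label the edges of a complete $k$-partite graph
with $n$ nodes per part. They form $\ell=\binom k2$ lists, one for each pair
of parts, and we sum the values of the tuples that label $k$-cliques. A
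missing edge is represented by a vector of empty sets.
\end{definition}

An instance is encoded by bits $x_{v,i,\tau}$ that record whether the string
$\tau$ lies in $v[i]$. Its length $N$ is $n^{1+o(1)}$ for the first problem
and $n^{2+o(1)}$ for the second. In this encoding the average-case
distribution of~\cite{DLV20} is $\Ber[\mu]^N$.

\section{The Worst-Case to Average-Case Reduction}\label{sec:proof}

Fix an integer $m\ge1$ with $\frac1{2m}\le\mu\le1-\frac1{2m}$. These
inequalities let us choose $q\in[0,1]$ such that
\begin{equation}\label{eq:bias}
  \frac1m\cdot\frac12+\Big(1-\frac1m\Big)q=\mu .
\end{equation}
Set $L=\lceil\lg n\rceil+3$ and $t=2mL=O(\lg n)$.

\subsection{Splitting One Bit into Biased Bits}

\begin{lemma}\label{lem:bit}
There are integers $c_1,\ldots,c_t$ with the following property. Given
$x\in\{0,1\}$, we can sample bits $y_1,\ldots,y_t$ in time $O(t)$ such that
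each $y_r$ has distribution $\Ber[\mu]$, and $x=\sum_{r=1}^t c_ry_r$ with
probability at least $1-2^{-L}$.
\end{lemma}

\begin{proof}
Draw independently a uniform $u\in\{0,\ldots,2^L-1\}$, a uniform position
$s\in[m]$, and a number $w$ whose $L$ binary digits are all ones with
probability $q$ and all zeros otherwise. For $a\in[m]$ define the pair of
$L$-digit numbers
\[
 (\alpha_a,\beta_a)=
 \begin{cases}
   \big((u+x)\bmod 2^L,\ u\big) & \text{if } a=s,\\
   (w,\ w) & \text{if } a\ne s.
 \end{cases}
\]
Let $y_1,\ldots,y_t$ be the binary digits of
$\alpha_1,\beta_1,\ldots,\alpha_m,\beta_m$, in this order. For $0\le j<L$,
the weight $c_r$ is $2^j$ for digit $j$ of each $\alpha_a$, and $-2^j$ for
digit $j$ of each $\beta_a$.

Both $u$ and $(u+x)\bmod 2^L$ are uniform. Hence a given digit of $\alpha_a$
or $\beta_a$ equals $1$ with probability $1/2$ conditioned on $s=a$, and with
probability $q$ otherwise. By~\eqref{eq:bias} it has distribution
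$\Ber[\mu]$. The pairs $(w,w)$ cancel, so $\sum_r c_ry_r=\alpha_s-\beta_s$.
This equals $x$ whenever $u\ne 2^L-1$.
\end{proof}

\subsection{Multiplying Out}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:bit} independently to each input bit $x_i$, obtaining
bits $y_{i,1},\ldots,y_{i,t}$. For each $\vec r=(r_1,\ldots,r_d)\in[t]^d$
define an input $z^{\vec r}\in\{0,1\}^n$ by
\[
  z^{\vec r}_i=y_{i,r_h}\qquad\text{for } h\in[d] \text{ and } i\in S_h .
\]
The algorithm outputs
$\sum_{\vec r\in[t]^d}c_{r_1}\cdots c_{r_d}\,A(z^{\vec r})$, computed in the
ring of $f$. This has the stated cost.

With probability at least $1-n2^{-L}\ge7/8$, we have $x_i=\sum_r c_ry_{i,r}$
for all $i$. In that case every monomial with $i_1\in S_1,\ldots,i_d\in S_d$
satisfies
\[
 x_{i_1}\cdots x_{i_d}
 =\prod_{h=1}^d\sum_{r=1}^t c_r\,y_{i_h,r}
 =\sum_{\vec r\in[t]^d}c_{r_1}\cdots c_{r_d}\;
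   z^{\vec r}_{i_1}\cdots z^{\vec r}_{i_d}.
\]
This is an identity of integers, so it also holds in $\F_p$. Summing over the
monomials of $f$ with their coefficients gives
\begin{equation}\label{eq:expand}
  f(x)=\sum_{\vec r\in[t]^d}c_{r_1}\cdots c_{r_d}\,f(z^{\vec r}).
\end{equation}

For fixed $\vec r$, the $n$ coordinates of $z^{\vec r}$ come from $n$
independent applications of the lemma. So $z^{\vec r}$ has distribution
exactly $\Ber[\mu]^n$. By a union bound, $A(z^{\vec r})=f(z^{\vec r})$ for
all $t^d$ choices of $\vec r$ with probability at least $7/8$. Both events
hold with probability at least $3/4$, and then the output is $f(x)$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:main}}
Fix $\mu\in(0,1)$, and let $P$ have a good low-degree polynomial of degree
$d$. Suppose that an algorithm running in time $T(n)$ solves $P$ on
$\Ber[\mu]^n$ with error probability $1/\omega\big((\lg n\lg\lg n)^d\big)$.
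Then a randomized algorithm running in time $\tO(n+T(n))$ solves $P$ on every
input in $\{0,1\}^n$ with probability $1-O(2^{-\lg^2 n})$.
\end{reminder}

\begin{proof}
Since $t=O(\lg n)$, for large $n$ we have
$8t^d\le(8t)^d\le(\lg n\lg\lg n)^d$. So Theorem~\ref{thm:reduction} applies
over $\F_p$. Run its algorithm $K=8\lceil\lg^2n\rceil$ times independently
and return the most frequent answer. By Hoeffding's inequality, the
probability that at most half of the runs are correct is at most
$\exp(-2K/4^2)\le2^{-\lg^2n}$. Field operations take polylogarithmic time,
and $t^d=2^{O(d\lg\lg n)}=n^{o(1)}$. So the total time is $\tO(n+T(n))$.
\end{proof}

\subsection{Two Remarks}\label{sec:remarks}

The proof above does not depend on either remark.

\paragraph{Coins.}
Take $m$ to be a power of two, large enough that $0<q<1$. Then $u$ and $s$
need only fair coins, and $q$ enters a run only through the $n$ independent
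choices of $w$. Changing $q$ by $\delta=o(n^{-1/2})$ gives these choices
relative entropy $O(n\delta^2)=o(1)$ from their intended distribution. By
Pinsker's inequality a run still succeeds with probability at least
$3/4-o(1)$, which suffices after doubling $K$. So it is enough to know
$\lceil\lg n\rceil$ binary digits of $\mu$, or to estimate $\mu$ in each run
from $n\lceil\lg n\rceil$ tosses of a $\Ber[\mu]$ coin.

\paragraph{Monomials that miss a block.}
The framework of~\cite{DLSV25} allows monomials with \emph{at most} one
variable from each block. To allow this for every $\mu$, add to
Lemma~\ref{lem:bit} an independent bit $y_0\sim\Ber[\mu]$ of weight $c_0=1$,
and use $u+x-y_0$ in place of $u+x$. Given $y_0$, this number is still
uniform modulo $2^L$, and it wraps around for at most one value of $u$. The
weights now sum to $1$, so a missing block contributes the factor
$\sum_r c_r=1$. Hence~\eqref{eq:expand} holds with $t+1$ indices per block.

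\section{Average-Case Hardness for Factored Problems and Subgraph Counting}
\label{sec:applications}

\subsection{Factored Problems}

\begin{proof}[Proof of Corollary~\ref{cor:factored}]
As observed in~\cite{DLV20}, the answer is the integer polynomial
\[
 f(x)=\sum_{(v_1,\ldots,v_\ell)}\ \prod_{i=1}^g\
      \sum_{\sigma:\,\varphi(\sigma)=1}\ \prod_{j=1}^{\ell}x_{v_j,i,\sigma_j},
\]
where the outer sum ranges over the fixed set of tuples of list positions in
the definition of the problem. For $(i,j)\in[g]\times[\ell]$, form a block
from the variables $x_{v,i,\tau}$ with $v$ in list $j$. Every monomial has
exactly one variable from each block, so $f$ is strongly $d$-partite with
$d=\ell g$.

Here $t=O(\lg N)=O(\lg n)$, so again $8t^d\le(\lg n\lg\lg n)^d$ for large
$n$, and $t^d=n^{o(1)}$. Apply Theorem~\ref{thm:reduction} over $\Z$ and take
a majority vote as before. Correct answers lie in $[0,n^k2^{b\ell g}]$, and
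we replace any answer outside this range by $0$. All arithmetic is then on
numbers of polylogarithmic length.
\end{proof}

\subsection{Subgraph Counting}

Here we use the fact that the weights in Lemma~\ref{lem:bit} come in opposite
pairs, so that $\sum_r c_r=0$. Copies of $H$ need not be induced.

\begin{proof}[Proof of Corollary~\ref{cor:subgraph}]
Let $H$ have node set $[k]$, and let $V_1,\ldots,V_k$ be the parts of the
input graph. For each edge $ij$ of $H$ take a block of variables, one for
each pair in $V_i\times V_j$. The polynomial
\[
  f(x)=\sum_{v_1\in V_1,\ldots,v_k\in V_k}\ \prod_{ij\in E(H)}x_{v_iv_j}
\]
is strongly $e$-partite. Summing its value on the input graph over the $k!$
orderings of the parts counts each desired copy $|\mathrm{Aut}(H)|$ times. So
it suffices to compute $f$.

At the start of a run, make each pair of nodes that has no variable an edge
independently with probability $\mu$. An assignment $z$ to the variables
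completes this to a graph $G_z$. Let $F(z)$ be the number of copies of $H$ in
$G_z$ with one node in each part. By inclusion-exclusion,
\[
  F(z)=\sum_{\emptyset\ne I\subseteq[k]}(-1)^{k-|I|}\cdot
  \#\Big\{\text{copies of $H$ in }
     G_z\big[\textstyle\bigcup_{i\in I}V_i\big]\Big\}.
\]
When $z\sim\Ber[\mu]^{en^2}$, the graph in term $I$ has distribution
$G(|I|n,\mu)$. So we can compute $F(z)$ with error probability at most
$2^k\gamma/\lg^e n$. This is at most $1/(8t^e)$ if the constant $\gamma$ is
small enough.

A copy counted by $F$ uses at most one pair from each block, and if it uses
all $e$ blocks then it has no other edges. So $F-f$ is a sum of monomials
that each miss some block. If a monomial misses block $h$, then its value at
$z^{\vec r}$ does not depend on $r_h$. Since $\sum_r c_r=0$, its weighted sum
over $\vec r$ vanishes. Thus~\eqref{eq:expand} remains true with $F$ in place
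of $f$ on the right. The union bound and the majority vote of
Section~\ref{sec:proof} finish the proof.
\end{proof}

\section{Future Work}\label{sec:future}

For $\mu=1/2$ and constant $d$, the corrector of~\cite{ABPSS25} needs no
partition of the variables and tolerates an error rate independent of $n$.
This suggests two questions.
\begin{itemize}
\item Is there an identity as explicit as~\eqref{eq:expand} for all
polynomials of degree $d$ and all biases?
\item Is there a proof of comparable length that tolerates an error rate
depending only on $d$ and $\mu$?
\end{itemize}

\end{document}
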